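\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Entangled sets of size continuum]{Entangled sets of size continuum and iterated tree forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $N\geq 1$ it is consistent that a $(\cc,n)$-entangled set of reals
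which is not $(\cc,n+1)$-entangled exists exactly when $n\leq N$. On the other hand, there are
such sets for all $n$ if $\cof(\mathcal N)=\cc$ or $\cc$ is a limit cardinal.
This answers a question of Carroy, Levine, and Notaro.
\end{abstract}

\maketitle

\section{Introduction}

In their study of isomorphisms between $\aleph_1$-dense sets of reals, Abraham and Shelah
\cite{AS81} isolated a strong form of rigidity called \emph{entangledness}.
Given a finite nonempty set $I$, by a \emph{type} on $I$ we mean a map $\tau:I\to\{-1,1\}$.
Points $a,b\in\IR^I$ \emph{realize} $\tau$ if the numbers $\tau(i)(b_i-a_i)$, $i\in I$, are all
positive or all negative. A set $E\subset\IR$ of size at least $\kappa$ is
\emph{$(\kappa,n)$-entangled} if in every family of $\kappa$ many pairwise disjoint injective
$n$-tuples of elements of $E$, each type on $n$ is realized by two members of the family.
This property gets stronger as $n$ grows, and $E$ is \emph{$\kappa$-entangled} if it has it for
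all $n$. Such sets are a standard source of counterexamples to the productivity of chain
conditions, see \cite{Tod85}.

For $\kappa=\aleph_1$ much depends on additional axioms. There are no $\aleph_1$-entangled sets
under $\mathrm{MA}(\aleph_1)$ by \cite{AS81}, although this axiom is consistent with the
existence of $(\aleph_1,n)$-entangled sets for every $n$, see \cite{ARS85}. Cruz Chapital
\cite{Cru25} showed that there may be $(\aleph_1,n)$-entangled sets but no
$(\aleph_1,n+1)$-entangled ones. For $\kappa=\cc$ there is no existence problem: Todor\v{c}evi\'c
\cite{Tod85} and Bonnet and Shelah \cite{BS85} constructed $\cc$-entangled sets in ZFC.
It is therefore natural to expect that ZFC also distinguishes the finite levels of this notion,
i.e., proves the following statement for every $n\geq 1$:
\begin{itemize}
\item[$(*)_n$] There is a $(\cc,n)$-entangled set of reals which is not $(\cc,n+1)$-entangled.
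\end{itemize}
The real line witnesses $(*)_1$. Carroy, Levine, and Notaro \cite[Theorem~3.1]{CLN25} proved
$(*)_n$ for all $n$ assuming $\cov(\mathcal M)=\cc$, and asked in \cite[\S 3]{CLN25} whether this
assumption is necessary. Our main result shows that it cannot be dropped, and that the
hierarchy may in fact stop at any prescribed level.

\begin{theorem}\label{main}
For every integer $N\geq 1$ it is consistent with ZFC that $\cc=\aleph_2$ and $(*)_n$ holds if and
only if $n\leq N$. For $N=1$ this happens in the Sacks model. In particular, in that model every
$(\cc,2)$-entangled set of reals is $\cc$-entangled.
\end{theorem}

The assumption can, however, be weakened considerably. Recall that $\cov(\mathcal M)$ is the
least number of meager sets covering $\IR$, and $\cof(\mathcal N)$, the cofinality of the null
ideal, is the largest cardinal in Cicho\'n's diagram below or equal to $\cc$, see \cite{Bla10}.

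\begin{theorem}\label{positive}
If $\cof(\mathcal N)=\cc$ or $\cc$ is a limit cardinal, then $(*)_n$ holds for all $n$.
\end{theorem}

Thus all $(*)_n$ hold in the Laver, Miller, and random models, where $\cov(\mathcal M)<\cc$.

Both theorems rest on a translation of $(*)_n$ into a covering property of subsets of
$\IR^{n+1}$, which refines the diagonalization from \cite{Tod85}, see also
\cite[\S 2]{CLN25}. Covering problems of this kind have been studied for continuous colorings
of pairs. Geschke, Kojman, Kubi\'s, and Schipperus \cite{GKKS02} proved that in the Sacks model
$\aleph_1$ homogeneous sets suffice to cover the domain of such a coloring, and the fusion in our
Lemma~\ref{iteration} follows their method. The type realized by two tuples is undefined when
they share a coordinate, and this is why we also have to keep track of the stages of the
iteration at which the individual coordinates appear. The lower bounds needed for
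Theorem~\ref{positive} are versions for several colors of known bounds on the homogeneity number
$\mathfrak{hm}$, see \cite{GGK04, Ges06} and the related work \cite{AG04} on covering by graphs of
functions.

In all of our models the set of those $n$ for which $(*)_n$ holds is an initial segment.
We do not know whether this has to be the case.

\begin{question}
Does $(*)_{n+1}$ imply $(*)_n$ in ZFC?
\end{question}

\section{Proof of Theorem~\ref{main}}

We shall derive Theorem~\ref{main} from Lemmata~\ref{criterion}, \ref{colorings}, and
\ref{covering} below. The first two are ZFC results and will be used again in the next section.
We start by fixing some terminology.

\begin{definition}
\begin{itemize}
\item A set $A\subset\IR^I$ \emph{omits} a type $\tau$ if no two of its points realize $\tau$,
and it is \emph{flat} if it omits some type on $I$.
\item A set $A\subset\IR^I$ is \emph{degenerate} if its projection to $\IR^J$ is flat for some
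nonempty $J\subsetneq I$.
\item A \emph{box} is a product of nonempty bounded closed intervals with rational endpoints.
Boxes $U,U'\subset\IR^I$ are \emph{$\tau$-separated} if all $u\in U$ and $u'\in U'$ realize
$\tau$.
\end{itemize}
\end{definition}

Note that $\tau$ and $-\tau$ are realized by the same pairs. If two points realize $\tau$, then
they lie in the interiors of $\tau$-separated boxes, so the closure of a flat set is flat.
A set with a flat projection is flat. Hence a degenerate subset of $\IR^{n+1}$ has a flat
projection to some $n$ of the coordinates.

Suppose that $I$ is partitioned into nonempty sets $L,T$ and $K\subset\IR^I$. For $u\in\IR^L$ we
write $K_u=\{v\in\IR^T:u\cup v\in K\}$, and for boxes $U,U'\subset\IR^T$ we set
$$K(U,U')=\{u\in\IR^L: K_u\mbox{ meets both }U\mbox{ and }U'\}.$$
Since boxes are compact, $K(U,U')$ is closed whenever $K$ is.

\begin{lemma}\label{sections}
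Let $K\subset\IR^I$ omit $\tau$. If $U,U'$ are $\tau\uhr T$-separated, then $K(U,U')$ omits
$\tau\uhr L$. If $u$ belongs to none of these countably many sets, then $K_u$ omits $\tau\uhr T$.
\end{lemma}
\begin{proof}
Boxes are connected, so we may assume that $\tau(i)(v'_i-v_i)>0$ for all $i\in T$, $v\in U$, and
$v'\in U'$. Suppose that $u,u'\in K(U,U')$ and $\tau(i)(u'_i-u_i)>0$ for all $i\in L$. Pick
$v\in K_u\cap U$ and $v'\in K_{u'}\cap U'$. Then $u\cup v$ and $u'\cup v'$ are points of $K$
realizing $\tau$, a contradiction. For the second assertion, put two points of $K_u$ realizing
$\tau\uhr T$ into $\tau\uhr T$-separated boxes.
\end{proof}

\begin{lemma}\label{criterion}
Let $n\geq 2$.
\begin{itemize}
\item[$(1)$] If some flat $K\subset\IR^{n+1}$ is not covered by fewer than $\cc$ degenerate
sets, then $(*)_n$ holds.
\item[$(2)$] If $\cc$ is regular and every flat subset of $\IR^{n+1}$ is covered by fewer than
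$\cc$ degenerate sets, then $(*)_n$ fails.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ Let $\la C_\gamma:\gamma<\cc\ra$ list all closed flat subsets of the spaces $\IR^I$, where
$\emptyset\neq I\subset n$. We choose $t_\beta\in K$ by recursion on $\beta<\cc$. Writing
$E_\beta$ for the set of all coordinates of the points $t_\xi$, $\xi<\beta$, we require the
following.
\begin{itemize}
\item[$(a)$] The coordinates of $t_\beta$ are pairwise distinct and lie outside $E_\beta$.
\item[$(b)$] Suppose that $\gamma\leq\beta$, $C_\gamma\subset\IR^I$, $\emptyset\neq T\subset I$,
$u\in E_\beta^{I\setminus T}$, and $(C_\gamma)_u$ is flat. Then
$t_\beta\circ\pi\notin(C_\gamma)_u$ for every injection $\pi:T\to n+1$.
\end{itemize}
If $T=I$, then $(C_\gamma)_u$ stands for $C_\gamma$. There are at most $|\beta|+\aleph_0$
requirements, and the points violating any one of them form a degenerate set. In $(b)$ this is
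because $|T|\leq n$. In $(a)$ it is because $n\geq 2$ and both a singleton in $\IR$ and the
diagonal in $\IR^2$ are flat. Hence $t_\beta$ can be chosen.
Set $E=\bigcup_{\beta<\cc}E_\beta$. The family $\{t_\beta:\beta<\cc\}\subset K$ shows that $E$ is
not $(\cc,n+1)$-entangled.

We claim that for every nonempty $I\subset n$ and closed flat $C\subset\IR^I$ there is
$\gamma<\cc$ such that $C$ contains no injective tuple of elements of $E\setminus E_\gamma$.
We argue by induction on $|I|$. Let $C=C_{\gamma_0}$. Applying Lemma~\ref{sections} to all
partitions of $I$ into two nonempty pieces, we get countably many closed flat sets $C(U,U')$
with fewer coordinates. Since $\cc$ has uncountable cofinality, a single $\gamma\geq\gamma_0$
works for all of them. Suppose that $a\in C$ is an injective tuple of elements of
$E\setminus E_\gamma$. Let $\beta\geq\gamma$ be the largest ordinal such that $a$ and $t_\beta$
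have an entry in common, let $T$ be the set of those $i$ for which $a_i$ is an entry of
$t_\beta$, and set $u=a\uhr(I\setminus T)$. Then $C_u$ is flat. Indeed, either $T=I$, or $u$ lies
in none of the sets $C(U,U')$ by the choice of $\gamma$. But $a\uhr T\in C_u$, which contradicts
$(b)$.

By the claim, a flat family of pairwise disjoint injective $n$-tuples from $E$ has size at most
$|E_\gamma|<\cc$ for some $\gamma$. Thus $E$ is $(\cc,n)$-entangled.

$(2)$ Suppose that $E$ has size $\cc$ and is not $(\cc,n+1)$-entangled, as witnessed by a flat
family of tuples. By regularity, $\cc$ many of these tuples lie in one degenerate set.
Projecting them to suitable $n$ coordinates, we see that $E$ is not $(\cc,n)$-entangled.
\end{proof}

For distinct $z,z'\in 2^\w$ we denote by $z\wedge z'$ their longest common initial segment.
Given $\chi:2^{<\w}\to m$, we call $Z\subset 2^\w$ \emph{$\chi$-thin} if there is $j<m$ such that
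$\chi(z\wedge z')\neq j$ for all distinct $z,z'\in Z$. Such a set is contained in the set $[S]$
of branches of a tree $S\subset 2^{<\w}$ which has no splitting node of color $j$.

\begin{lemma}\label{colorings}
Let $n\geq 2$, $m\geq 2^n-1$, and $\chi:2^{<\w}\to m$. If $2^\w$ is not covered by fewer than
$\cc$ many $\chi$-thin sets, then $(*)_n$ holds.
\end{lemma}
\begin{proof}
Up to sign there are $2^n-1$ nonconstant types on $n+1$. Let
$\varepsilon_0,\ldots,\varepsilon_{m-1}$ be nonconstant types among which all of these occur, and
define $t:2^\w\to\IR^{n+1}$ by
$$t(z)_i=\sum_{k\in\w}\varepsilon_{\chi(z\uhr k)}(i)\,z(k)\,4^{-k}.$$
Since $2\sum_{l>k}4^{-l}<4^{-k}$, the points $t(z),t(z')$ realize
$\varepsilon_{\chi(z\wedge z')}$ whenever $z\neq z'$. Hence $K=t[2^\w]$ omits the constant type.
Suppose that the projection of $A\subset\IR^{n+1}$ to a nonempty $J\subsetneq n+1$ omits $\rho$.
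Since $\rho$ extends to a nonconstant type, $A$ omits some $\varepsilon_j$, and so $t^{-1}[A]$ is
$\chi$-thin. Therefore $K$ is as in Lemma~\ref{criterion}(1).
\end{proof}

We now describe the forcing. Fix $m\geq 1$. Let $\IQ$ consist of all perfect trees
$p\subset 2^{<\w}$ in which every splitting node with exactly $k$ splitting nodes strictly below
it has length congruent to $k$ modulo $m$. The order is inclusion. For $m=1$ this is Sacks
forcing, and for $m=2$ it is the natural poset for increasing $\mathfrak{hm}$, cf.\ \cite{GGK04}.
The generic real is denoted by $\dot z$.

Set $\Sigma=2^m$, the set of binary words of length $m$, and identify $\Sigma^k$ with $2^{km}$.
For $p\in\IQ$ and $s\in\Sigma^k$ let $p*s\in\IQ$ be the subtree of $p$ obtained by turning
according to $s$ at the first $km$ splitting nodes. We write $q\leq_k p$ if $q*s\leq p*s$ for all
$s\in\Sigma^k$. If $r_s\leq p*s$ for all $s\in\Sigma^k$, then $q=\bigcup_s r_s$ is a condition,
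$q\leq_k p$, and $q*s=r_s$. If $p_{k+1}\leq_k p_k$ for all $k$, then $\bigcap_k p_k\in\IQ$.
Thus $\IQ$ satisfies Axiom~A, and the usual fusion shows that below some extension of any given
condition, a name for a real is a continuous function of $\dot z$.

\begin{lemma}\label{onestep}
Let $\dot a$ be a $\IQ$-name for a point of $\IR^T$, where $T$ is finite and nonempty, and let $p$
force that no coordinate of $\dot a$ lies in the ground model. Then there are $q\leq p$, a
continuous $g:[q]\to\IR^T$, and types $\theta_0,\ldots,\theta_{m-1}$ such that
$q\forces\dot a=g(\dot z)$, and $g(z),g(z')$ realize $\theta_j$ whenever $z,z'\in[q]$ are
distinct and $|z\wedge z'|\equiv j\pmod m$.
\end{lemma}
\begin{proof}
We may assume that $p\forces\dot a=g(\dot z)$ for a continuous $g$ on $[p]$. No coordinate of $g$
is constant on a nonempty open subset of $[p]$, so its level sets are nowhere dense.
Hence for every splitting node $t$ of $p$ there are branches through $t\cat 0$ and $t\cat 1$ whose
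images differ in all coordinates. By continuity there are $t_0\supset t\cat 0$ and
$t_1\supset t\cat 1$ in $p$ such that $g$ maps the branches through $t_0$ and those through $t_1$
into two $\theta(t)$-separated boxes, for some type $\theta(t)$. Choosing the next splitting
nodes above $t_0$ and $t_1$, with the required length modulo $m$, and continuing in this way, we
get $p'\leq p$ such that $g(z),g(z')$ realize $\theta(z\wedge z')$ for all distinct
$z,z'\in[p']$.

For each $j<m$ the splitting nodes of length congruent to $j$ are dense in $p'$, and there are
only finitely many types. Treating $j=0,\ldots,m-1$ in turn, we find $u\in p'$ and types
$\theta_j$ such that the splitting nodes $t$ with $|t|\equiv j$ and $\theta(t)=\theta_j$ are dense
above $u$. Any $q\leq p'$ which splits only at such nodes is as required.
\end{proof}

Let $\la\IP_\alpha:\alpha\leq\w_2\ra$ be the countable support iteration of $\IQ$ over a model $V$
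of GCH. We shall use the basic facts about such iterations, whose proofs for $\IQ$ are the same
as those for Sacks forcing in \cite{BL79, Mil83}. The poset $\IP_{\w_2}$ is proper,
$\aleph_2$-cc, and forces $\cc=\aleph_2$. Every set of at most $\aleph_1$ reals of the final
model lies in some $V[G_\gamma]$ with $\gamma<\w_2$. Each such $V[G_\gamma]$ satisfies CH, and the
final model is an extension of it by its own version of $\IP_{\w_2}$.

For a finite partial function $\eta$ from $\alpha$ to $\w$ let
$\Sigma^\eta=\prod_{\gamma\in\dom(\eta)}\Sigma^{\eta(\gamma)}$. Given $p\in\IP_\alpha$ and
$\sigma\in\Sigma^\eta$, the condition $p*\sigma$ is obtained by replacing $p(\gamma)$ with a name
for $p(\gamma)*\sigma(\gamma)$ for all $\gamma\in\dom(\eta)$. We write $q\leq_\eta p$ if $q\leq p$
and $q\uhr\gamma\forces q(\gamma)\leq_{\eta(\gamma)}p(\gamma)$ for all $\gamma\in\dom(\eta)$.
The fusion machinery then takes the following form.
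\begin{itemize}
\item[(F1)] $\{p*\sigma:\sigma\in\Sigma^\eta\}$ is a maximal antichain below $p$, and
$q\leq_\eta p$ implies $q*\sigma\leq p*\sigma$.
\item[(F2)] If $r\leq p*\sigma$, then there is $q\leq_\eta p$ with $q*\sigma\leq r$.
\item[(F3)] Suppose that $p_{k+1}\leq_{\eta_k}p_k$ for all $k$, the domains and the values of the
$\eta_k$ are nondecreasing, and $\eta_k(\gamma)\to\infty$ for every $\gamma$ in the support of some
$p_l$. Then the $p_k$ have a common extension.
\end{itemize}
Closed sets of the ground model are reinterpreted in extensions as usual. Whether a closed set
omits a given type is absolute.

Given a name $\dot a$ for a point of $\IR^T$, we say that conditions $r_0,r_1$ are
\emph{$\theta$-apart} if there are $\theta$-separated boxes $U_0,U_1$ such that
$r_i\forces\dot a\in U_i$ for $i<2$. For a set $\Theta$ of types, \emph{$\Theta$-apart} and
\emph{$\Theta$-separated} mean $\theta$-apart and $\theta$-separated for some $\theta\in\Theta$.
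Being apart is inherited by stronger conditions.

\begin{lemma}\label{iteration}
Let $0<\alpha<\w_2$ and let $\dot a$ be a $\IP_\alpha$-name for a point of $\IR^T$, where $T$ is
finite and nonempty. Suppose that $p$ forces that no coordinate of $\dot a$ lies in
$V[\dot G_\delta]$ for any $\delta<\alpha$. Then there are a set $\Theta$ of at most $m$ types and a
compact $C\subset\IR^T$ in $V$ such that
\begin{itemize}
\item[$(1)$] any two distinct points of $C$ realize a type from $\Theta$;
\item[$(2)$] some extension of $p$ forces $\dot a\in C$; and
\item[$(3)$] for all $\theta\in\Theta$ and $\delta<\alpha$ there are $\theta$-apart $r_0,r_1\leq p$
with $r_0\uhr\delta=r_1\uhr\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
We first find $p'\leq p$ and $\Theta$ which satisfy $(3)$ and have the following property.
\begin{itemize}
\item[$(S)$] For all $q\leq p'$ and $\delta<\alpha$ there are pairwise $\Theta$-apart conditions
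$r_c\leq q$, $c\in\Sigma$, with the same restriction to $\delta$. If $\alpha=\delta+1$, then in
addition this restriction forces $r_c(\delta)\leq q(\delta)*c$ for all $c$.
\end{itemize}

Suppose that $\alpha$ is a limit ordinal. Call a pair $\la q,\delta\ra$ \emph{$\theta$-bad} if
there are no $\theta$-apart $r_0,r_1\leq q$ with $r_0\uhr\delta=r_1\uhr\delta$. This is preserved
when $q$ is strengthened or $\delta<\alpha$ is increased. No pair $\la q,\delta\ra$ with $q\leq p$
is bad for all types. To see this, work in $V[G_\delta]$, where $q\uhr\delta\in G_\delta$, start
with two copies of $q$ in the quotient forcing, and treat the coordinates $i\in T$ one by one.
Since $\dot a_i$ is forced to be new, the first condition has two extensions forcing $\dot a_i$
into disjoint closed rational intervals. Extend the second condition so that it forces
$\dot a_i$ into an interval shorter than the distance between these two. This interval misses
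one of them, and we keep the corresponding extension of the first condition. At the end we have
two conditions which force $\dot a$ into separated boxes. Replacing their restrictions to
$\delta$ with a single element of $G_\delta$ which extends both and forces this, we get the desired
$r_0,r_1$.

There are finitely many types, so it follows that for some $\theta$ and $p'\leq p$ no pair
$\la q,\delta\ra$ with $q\leq p'$ is $\theta$-bad. Set $\Theta=\{\theta\}$. Then $(3)$ is clear.
To get $(S)$, repeatedly split one of the conditions obtained so far into two $\theta$-apart
ones, and replace the restrictions to $\delta$ of the remaining conditions with the new common
restriction.

Suppose now that $\alpha=\beta+1$. Apply Lemma~\ref{onestep} to $p(\beta)$ in $V[G_\beta]$.
Let $p'\uhr\beta\leq p\uhr\beta$ decide the types $\theta_j$, let $p'(\beta)$ be a name for the
resulting tree, and set $\Theta=\{\theta_j:j<m\}$. It is enough to check $(S)$ and $(3)$ for
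$\delta=\beta$. Given $q\leq p'$, work in $V[G_\beta]$ with $q\uhr\beta\in G_\beta$ and pick
$z_c\in[q(\beta)*c]$ for $c\in\Sigma$. The points $g(z_c)$ lie in the interiors of pairwise
$\Theta$-separated boxes $U_c$. By continuity there are conditions below $q(\beta)*c$ all of whose
branches are mapped into $U_c$. Extending $q\uhr\beta$ to decide the boxes, we obtain $(S)$.
The same argument, applied to two branches of $p'(\beta)$ which split at a node of length
congruent to $j$, gives $(3)$ for $\theta_j$.

From now on we assume that $\beta\in\dom(\eta)$ whenever $\alpha=\beta+1$. Let us call
$q\leq p'$ \emph{$\eta$-faithful} if the conditions $q*\sigma$, $\sigma\in\Sigma^\eta$, are pairwise
$\Theta$-apart. This is inherited by $\leq_\eta$-extensions, and it is not affected by adding to
$\eta$ a new argument with value $0$.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose that $q$ is $\eta$-faithful, $\gamma\in\dom(\eta)$, and
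$\eta'$ is obtained from $\eta$ by increasing the value at $\gamma$ by one. Then there is an
$\eta'$-faithful $q'\leq_\eta q$.}
\smallskip

We write the elements of $\Sigma^{\eta'}$ as pairs $\la\sigma,c\ra$, where $\sigma\in\Sigma^\eta$
and $c\in\Sigma$ is the block appended to $\sigma(\gamma)$. If $\alpha=\beta+1$, set $\delta=\beta$.
Otherwise fix $\delta<\alpha$ above $\dom(\eta)$. Starting with $u=q\uhr\delta$, go through all
$\sigma\in\Sigma^\eta$. At the step for $\sigma$ apply $(S)$ to
$(u\cat q\uhr[\delta,\alpha))*\sigma$. This gives pairwise $\Theta$-apart conditions
$r_{\sigma,c}\leq q*\sigma$ with a common restriction $r_\sigma$ to $\delta$. Then use (F2) in
$\IP_\delta$ to replace $u$ with a $\leq_{\eta\uhr\delta}$-extension satisfying
$u*(\sigma\uhr\delta)\leq r_\sigma$. By (F1), the final $u$ satisfies this inequality for all
$\sigma$.

Set $q'\uhr\delta=u$. The rest of $q'$ is defined by cases, according to which member of the
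antichain $\{u*\rho:\rho\in\Sigma^{\eta'\uhr\delta}\}$ lies in $G_\delta$.
\begin{itemize}
\item If $\alpha$ is a limit ordinal, then $G_\delta$ selects a pair $\la\sigma,c\ra$, and
$q'\uhr[\delta,\alpha)$ is $r_{\sigma,c}\uhr[\delta,\alpha)$.
\item If $\alpha=\beta+1$ and $\gamma<\beta$, then $G_\beta$ selects $\sigma\uhr\beta$ and $c$.
Let $q'(\beta)$ be the union of the trees $r_{\sigma,c}(\beta)$ over all $\sigma$ with this
restriction to $\beta$. For each $s\in\Sigma^{\eta(\beta)}$ exactly one of these trees lies below
$q(\beta)*s$.
\item If $\alpha=\beta+1$ and $\gamma=\beta$, then $G_\beta$ selects $\sigma\uhr\beta$.
Let $q'(\beta)$ be the union of the trees $r_{\sigma,c}(\beta)$ over all $\sigma$ with this
restriction and all $c$. By the last part of $(S)$ we have
$r_{\sigma,c}(\beta)\leq q(\beta)*(\sigma(\beta)\cat c)$.
\end{itemize}
In each case $q'$ is a condition, $q'\leq_\eta q$, and $q'*\la\sigma,c\ra\leq r_{\sigma,c}$ for all
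$\sigma$ and $c$. Two such conditions with different $\sigma$ are $\Theta$-apart because $q$ is
$\eta$-faithful. Two with the same $\sigma$ and different $c$ are $\Theta$-apart by the choice of
the $r_{\sigma,c}$. This proves the claim.

\smallskip
Using the claim and bookkeeping, construct $p_k\leq p'$ and $\eta_k$ as in (F3) such that each
$p_k$ is $\eta_k$-faithful. By (F2) we can also arrange that every $p_k*\sigma$,
$\sigma\in\Sigma^{\eta_k}$, forces $\dot a$ into a box $U^k_\sigma$ of diameter less than $2^{-k}$.
After intersecting these with the finitely many boxes which witness faithfulness, we may assume
that for each $k$ the boxes $U^k_\sigma$ are pairwise $\Theta$-separated. Set
$$C=\bigcap_{k\in\w}\ \bigcup_{\sigma\in\Sigma^{\eta_k}}U^k_\sigma .$$
By (F1), any common extension of the $p_k$ forces $\dot a\in C$. Two distinct points of $C$ lie in
different boxes $U^k_\sigma$ once $k$ is large, which gives $(1)$.
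\end{proof}

\begin{lemma}\label{covering}
Let $m=2^N-1$ and $n>N$. Then in $V[G_{\w_2}]$ every closed flat $K\subset\IR^{n+1}$ coded in $V$
is covered by closed degenerate sets coded in $V$.
\end{lemma}
\begin{proof}
Let $K$ omit $\tau$, and suppose that $a\in K$ belongs to no closed degenerate set coded in $V$.
Let $\alpha$ be the least ordinal with $a\in V[G_\alpha]$. Singletons are degenerate, so
$0<\alpha<\w_2$. Set
$$T=\{i\leq n: a_i\notin V[G_\delta]\mbox{ for all }\delta<\alpha\}$$
and $L=(n+1)\setminus T$. There is $\delta<\alpha$ with $a\uhr L\in V[G_\delta]$, and hence
$T\neq\emptyset$. Fix a $\IP_\alpha$-name $\dot a$ for $a$ such that $\dot a\uhr L$ is a
$\IP_\delta$-name, and $p\in\IP_\alpha$ forcing all of the above. Lemma~\ref{iteration}, applied to
$\dot a\uhr T$, yields $\Theta$ and $C$. It suffices to find an extension of $p$ forcing that
$\dot a\uhr J$ lies in a closed flat set coded in $V$, for some nonempty $J\subsetneq n+1$.

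If $|T|>N$, pick $J\subset T$ with $|J|=N+1\leq n$. Up to sign there are $2^N>m$ types on $J$, so
one of them is not a restriction of any $\pm\theta$ with $\theta\in\Theta$. By $(1)$ the projection
of $C$ to $\IR^J$ omits this type, and by $(2)$ we are done.

Suppose that $|T|\leq N$. Then $L\neq\emptyset$. If $C$ omits $\tau\uhr T$, we may take $J=T$.
Otherwise $\Theta$ contains $\tau\uhr T$ or its negative, by $(1)$. By $(3)$ there are
$r_0,r_1\leq p$ with a common restriction $r$ to $\delta$ and $\tau\uhr T$-separated boxes
$U_0,U_1$ such that $r_i\forces\dot a\uhr T\in U_i$. Let $H\ni r$ be $\IP_\delta$-generic, and let
$u$ be the value of $\dot a\uhr L$ in $V[H]$. For each $i<2$ the compact set $K_u\cap U_i$ is
nonempty in some generic extension of $V[H]$, and hence in $V[H]$ by absoluteness. Thus
$r_0\forces\dot a\uhr L\in K(U_0,U_1)$. This set is closed, coded in $V$, and flat by
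Lemma~\ref{sections}, so we may take $J=L$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Given $N\geq1$, set $m=2^N-1$ and work in
$V[G_{\w_2}]$, where $\cc=\aleph_2$. For $N=1$ this is the Sacks model.

Let $n>N$. The closure of a flat subset of $\IR^{n+1}$ is flat and is coded in some
$V[G_\gamma]$ with $\gamma<\w_2$. Apply Lemma~\ref{covering} with $V[G_\gamma]$ as the ground model.
Since CH holds there, the set is covered by $\aleph_1$ degenerate sets. So $(*)_n$ fails by
Lemma~\ref{criterion}(2). By induction on $n$ it follows that every $(\cc,N+1)$-entangled set is
$\cc$-entangled.

Let $2\leq n\leq N$ and define $\chi(s)=|s|\bmod m$. Consider $\aleph_1$ trees, each of which has
no splitting node of some color. They all lie in some $V[G_\gamma]$ with $\gamma<\w_2$.
Every condition in $\IQ$ has splitting nodes of all colors, and therefore has a node outside any
given one of these trees. By genericity, the real added at stage $\gamma$ is a branch of none of
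them. Thus $2^\w$ is not covered by $\aleph_1$ many $\chi$-thin sets. Since $m\geq 2^n-1$,
Lemma~\ref{colorings} gives $(*)_n$. As $(*)_1$ holds in ZFC, the proof is complete.
\hfill$\Box$

\section{Proof of Theorem~\ref{positive}}

Here we combine Lemma~\ref{colorings} with two lower bounds. The first one is Kuratowski's free
set argument \cite{Kur51}, cf.\ \cite{AG04}. Throughout this section $m\geq 2$ is fixed and
$\kappa$ is an infinite cardinal.

\begin{lemma}\label{free}
Let $\chi(s)=|s|\bmod m$. If $\kappa^{+m}\leq\cc$, then $2^\w$ is not covered by $\kappa$ many
$\chi$-thin sets.
\end{lemma}
\begin{proof}
Identify $2^\w$ with $(2^\w)^m$ by splitting $\w$ into residue classes. If no two points of $Z$
split at a node of color $j$, then on $Z$ the $j$-th component is a function of the other ones.
So $\kappa$ thin sets give rise to $\kappa$ partial functions of $m-1$ variables.
Fix $A_j\subset 2^\w$ of size $\kappa^{+(j+1)}$ for $j<m$, and choose $y_{m-1},\ldots,y_0$ in this
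order. We take $y_j\in A_j$ different from all values of these functions on
$$A_0\times\cdots\times A_{j-1}\times\{y_{j+1}\}\times\cdots\times\{y_{m-1}\},$$
of which there are at most $\kappa^{+j}$. Then $\la y_j:j<m\ra$ lies in none of the given sets.
\end{proof}

\begin{lemma}\label{null}
If $\kappa<\cof(\mathcal N)$, then there is $\chi:2^{<\w}\to m$ such that $2^\w$ is not covered by
$\kappa$ many $\chi$-thin sets.
\end{lemma}
\begin{proof}
We distinguish two cases. In each of them we define $\chi$ and consider families $\mathcal S_j$,
$j<m$, where $\mathcal S_j$ consists of at most $\kappa$ trees without splitting nodes of color $j$.
We have to find a real which is a branch of none of these trees.

Assume first that $\kappa<\dd$. Set $\chi(\emptyset)=0$, $\chi(s\cat 0)=0$, and
$\chi(s\cat 1)=\chi(s)+1\bmod m$. By the \emph{$j$-th stream} of a finite or infinite binary
sequence $z$ we mean the sequence of those digits $z(k)$ for which $\chi(z\uhr k)=j$.
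Any $y_0,\ldots,y_{m-1}\in 2^\w$, each with infinitely many ones, are the streams of a unique
$z\in 2^\w$. We choose them one after another.

Given $y_0,\ldots,y_{j-1}$ and $S\in\mathcal S_j$, set $W_0=\{\emptyset\}$. For $l\geq 1$ let $W_l$
be the set of all $t\in S$ such that the $i$-th stream of $t$ is an initial segment of $y_i$ for
all $i<j$, and the last digit of $t$ is the $l$-th one of its $j$-th stream. After such a digit
the color returns to $0$ within fewer than $m$ steps, and from then on it does not exceed $j$
until the next one in the $j$-th stream. During this period the digits of color less than $j$ are
prescribed by the $y_i$, and those of color $j$ are prescribed by $S$. Hence every element of
$W_l$ has at most $2^m$ extensions in $W_{l+1}$, and all $W_l$ are finite. Let $f_S(l)$ bound the
lengths of the elements of $W_l$. Since $\kappa<\dd$, there is $y_j$ with infinitely many ones such
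that for every $S\in\mathcal S_j$ there is $l\geq 1$ for which the $l$-th one of $y_j$ comes after
position $f_S(l)$. The real with streams $y_0,\ldots,y_{m-1}$ is then as required.

Assume now that $\dd\leq\kappa$. A \emph{slalom} is a function $\varphi$ on a subset of $\w$ with
$|\varphi(k)|\leq k+1$ for all $k$. It \emph{captures} a function $y$ with the same domain if
$y(k)\in\varphi(k)$ for all but finitely many $k$. By a theorem of Bartoszy\'nski,
$\cof(\mathcal N)$ is the least number of slaloms needed to capture all elements of $\w^\w$, see
\cite[\S 5]{Bla10}. Since $\dd\leq\kappa<\cof(\mathcal N)$, there is $b:\w\to\w\setminus\{0\}$ such
that $\kappa$ slaloms do not suffice for $\prod_{k\in\w}2^{b(k)}$. We view the elements of
$2^{b(k)}$ as binary words. Choose $0=k_0<k_1<\cdots$ with
$$k_{l+1}\geq 2^{m\sum_{k<k_l}b(k)}$$
and set $I_l=[k_l,k_{l+1})$. Let $P$ be either the set of even numbers or the set of odd numbers,
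chosen so that $\kappa$ slaloms do not suffice for $Y=\prod_{k\in A}2^{b(k)}$, where
$A=\bigcup_{l\in P}I_l$.

Code $\la y_0,\ldots,y_{m-1}\ra\in Y^m$ by a real as follows. For each $l\in P$, in increasing order,
write down the words $y_0(k)$ for $k\in I_l$, then the words $y_1(k)$ for $k\in I_l$, and so on up to
$y_{m-1}$. Set $\chi(s)=j$ if position $|s|$ is used for $y_j$. Suppose that $y_0,\ldots,y_{j-1}$
have been chosen and $S\in\mathcal S_j$. If the code is a branch of $S$, then $y_j\uhr I_l$ is
determined by $S$, by $y_0,\ldots,y_{j-1}$, and by the part of the code which comes from the earlier
intervals. For $l\geq 1$ these intervals lie below $k_{l-1}$, so there are at most $k_l$
possibilities for that part, and for $l=0$ there is only one. Thus $S$ and $y_0,\ldots,y_{j-1}$
determine a slalom on $A$ which captures $y_j$ whenever the code is a branch of $S$. It remains to
choose $y_j\in Y$ captured by none of these at most $\kappa$ slaloms.
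\end{proof}

To prove Theorem~\ref{positive}, fix $n\geq 2$ and set $m=2^n-1$. If $\cc$ is a limit cardinal,
then Lemma~\ref{free} applies to every infinite $\kappa<\cc$. If $\cof(\mathcal N)=\cc=\kappa^+$,
then Lemma~\ref{null} applies to $\kappa$. In both cases there is $\chi:2^{<\w}\to m$ such that
$2^\w$ is not covered by fewer than $\cc$ many $\chi$-thin sets, and $(*)_n$ follows from
Lemma~\ref{colorings}.
\hfill$\Box$

\medskip
\noindent\textbf{Remark.}
If $\cc$ is singular, then the argument above yields a flat set as in
Lemma~\ref{criterion}(1). So that lemma gives an exact criterion in ZFC: for $n\geq 2$, the
statement $(*)_n$ holds if and only if some flat subset of $\IR^{n+1}$ is not covered by fewer
than $\cc$ degenerate sets.

\end{document}
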